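# Logarithmic Anti-Levitation of Extended States in Integer Quantum Hall Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the extended states of the square-lattice Anderson model in a weak magnetic field, with proofs that hold for the infinite system. Let $B$ be the flux per plaquette, $W$ the disorder strength and $\zeta$ its correlation length ($\zeta=1$ for white noise). For $W^2\le cB$, the extended states of each low Landau band lie in a window centered $(W^2/48\pi)\ln(1/B\zeta^2)$ *below* the clean Landau energy. At weak fields this shift exceeds both the window width and the Landau spacing. This establishes anti-levitation, replaces the proposed $W^2/B$ law by a logarithmic one, and shows that finite-range correlations do not remove the effect. We also determine, up to $O(W^2)$, the lowest energy that an extended state reaches at any field.

## I. Introduction

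In a clean two-dimensional system, a perpendicular field produces Landau levels $\varepsilon_n=(n+\frac12)\hbar\omega_c$, each with unit Chern number. Disorder spreads them into bands and localizes most of their states. The Hall conductance changes only at energies where extended states remain.

Khmelnitskii and Laughlin [2] argued that these energies float upward as the field weakens. Lattice simulations have given a mixed picture [3]. Upward motion is seen for correlated disorder [4,5] and in a continuum model truncated to two Landau levels [6]. For white noise, the lowest extended state moves down in absolute energy [5]. Wang, Avishai, Meir and Wang [1] traced this motion in both $W$ and $B$ and named it *anti-levitation*. From their numerical data and a level-repulsion estimate, they proposed
$$E_c-\varepsilon_0\simeq-a(B)W^2,\qquad a(B)\sim 1/B .$$

Rigorous work shows that each Landau band contains a delocalized energy [7,8]. Becker and Han [9] treat the present lattice model, with disorder weak enough to keep the spectral gaps open. To our knowledge, no existing theorem gives the sign or size of the shift.

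In this paper we prove that, in a range of parameters extending up to $W^2=cB$, every extended energy of the $n$th band satisfies
$$E_c-\varepsilon_n=-\big(1+o(1)\big)\frac{W^2}{48\pi}\ln\frac1{B\zeta^2}\qquad(B\zeta^2\to0).\tag{1}$$
The logarithm is the familiar divergence of the Born self-energy in two dimensions. The difficulty is to show that the extended states follow it when it exceeds the level spacing and $W\gg\hbar\omega_c$.

We do this with a lattice form of the exponential transformation of Hairer and Labbé [10]. That transformation has been used to construct white-noise operators in bounded domains, including magnetic ones [11]. We combine it with a resonance estimate that is uniform as $B\to0$. The closest localization result known to us is Elgart's, near the shifted band edge in three dimensions at zero field [12].

Section II defines the model and develops the method. Section III derives the results, and Sec. IV summarizes them and states what remains open.

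## II. Model and Methods

On $\ell^2(\mathbb Z^2)$ consider
$$H=K+V,\qquad K=D^\dagger D,\qquad (D\psi)_{xy}=\psi_x-e^{i\theta_{xy}}\psi_y ,$$
where $D\psi$ has one component per bond and the phases add up to $2\pi B$ around each plaquette. The potential is
$$V_x=W\sum_z v(x-z)\,\omega_z .$$
The $\omega_z$ are independent and uniform on $[-\frac12,\frac12]$. The kernel $v$ equals $\zeta^{-2}$ on $\{0,\dots,\zeta-1\}^2$ and vanishes elsewhere. For $\zeta=1$, the Hamiltonian of Ref. [1] is gauge equivalent to $H-4$. Thus our zero of energy is the bottom of the clean zero-field band, and $\varepsilon_n=4\pi B(n+\frac12)$.

Throughout, $C,c>0$ denote absolute constants, independent of $B$, $W$ and $\zeta$. For sites, $|x|$ is the maximum norm, $\Lambda_R(x)=\{y:|y-x|\le R\}$ and $\Lambda_R=\Lambda_R(0)$. We write $H_\Omega$ for the restriction of $H$ to $\Omega$, and $\|\psi\|_\Omega$ for the $\ell^2$ norm on $\Omega$. For a random variable, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

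An energy is called **localized** if it lies in an open interval $I$ for which $\mathbb E\,Q_I(x)^2$ decays faster than every power of $|x|$, where
$$Q_I(x)=\sup_{|f|\le1}|\langle0|(f1_I)(H)|x\rangle| .$$
The spectrum in $I$ is then pure point, and wave packets with energies in $I$ do not spread. All other energies are called **extended**.

Let $P$ be the Fermi projection at energy $E$. For a set $\mathcal S$ of pairs $(E,W)$, define the localization length
$$\xi(\mathcal S)=\sum_x|x|\sup_{\mathcal S}\|P(0,x)\|_3 .$$
The Hall conductance, in units of $e^2/h$ and up to a choice of orientation, is
$$\sigma_{xy}=2\pi i\sum_{x,y}(x_1y_2-x_2y_1)\,\mathbb E[P(0,x)P(x,y)P(y,0)].\tag{2}$$

We use three published facts.

- **(F1)** If $\xi$ is finite at $(E,W)$, then $\sigma_{xy}$ is an integer [7,13].
- **(F2)** Spectral averaging [14]: for every Borel set $S$, $\int d\omega_x\langle x|1_S(H)|x\rangle\le C\zeta^2|S|/W$. The same holds for $H_\Omega$.
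- **(F3)** For fixed $N$ and small $B>0$, the spectrum of $K$ below $4\pi(N+1)B$ lies within $O_N(B^2)$ of $\varepsilon_0,\dots,\varepsilon_N$. In the gap above $\varepsilon_n$, $\sigma_{xy}=n+1$ [9,15].

These give a standard *continuity principle* [7,8]: $\sigma_{xy}$ is constant on any connected parameter set on which $\xi$ is locally finite. Indeed, by (F2) a given $E$ is almost surely not an eigenvalue, so $P(x,y)$ is almost surely continuous at each parameter point. By Hölder's inequality, finiteness of $\xi$ gives dominated convergence in Eq. (2). A continuous integer is constant.

### A. The exponential transformation

Fix an energy scale $0<\mu\le\frac12$ and assume $g=W^2/\mu\le1$. Let $K_0$ be $K$ at zero field, with symbol $\kappa(k)=4-2\cos k_1-2\cos k_2$. Define
$$Y=-(K_0+\mu)^{-1}V,\qquad u=e^Y,\qquad\delta_{xy}=Y_y-Y_x ,$$
$$\Sigma(\mu)=\frac12\sum_{y\sim x}\mathbb E\,\delta_{xy}^2=\frac{W^2}{12}\int\frac{d^2k}{(2\pi)^2}\frac{|\hat v|^2\kappa}{(\kappa+\mu)^2}.$$
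Differentiation gives $0\le-\Sigma'(\mu)\le CW^2/\mu$. For $\mu\zeta^2\le1$,
$$\Sigma(\mu)=\frac{W^2}{48\pi}\ln\frac1{\mu\zeta^2}+O(W^2).\tag{3}$$
To see this, use $|\hat v|^2=1+O(k^2\zeta^2)$ for $|k|<1/\zeta$. By Parseval's identity, the remaining momenta contribute at most $CW^2\zeta^2\|v\|_2^2=CW^2$.

Comparing matrix elements gives the exact identity
$$u\,(H+\Sigma)\,u=D^\dagger wD+u^2F,\tag{4}$$
where $w_{xy}=u_xu_y$ and
$$F_x=\Sigma-\mu Y_x-\sum_{y\sim x}\big(e^{\delta_{xy}}-1-\delta_{xy}\big).$$
The field enters only through $D$, so the estimates on $u$ and $F$ hold for every $B$.

Let $\ell$ be the power of two with $\mu^{-1/2}\le\ell<2\mu^{-1/2}$. A *cell* is a dyadic square of side $\ell$. A bar with subscript $S$ denotes the average over $S$. We call a cell *$\epsilon$-good* if, for every dyadic square $S$ in it, of side $r$, and every $x\in S$,
$$|Y_x|\le\epsilon,\qquad|Y_x-\bar Y_S|\le\epsilon(r/\ell)^{1/2},\qquad|\bar F_S|\le\epsilon\mu(\ell/r)^{1/4}.$$

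**Lemma 1.** *For $0<\epsilon\le1$, a cell fails to be $\epsilon$-good with probability at most $Ce^{-c\epsilon^2/g}$.*

*Proof.* For $p\ge2$, the Hoeffding and Hanson–Wright inequalities [16] give
$$\Big\|\sum a_z\omega_z\Big\|_p\le C\sqrt p\,\|a\|_2,\qquad\Big\|\sum a_{zz'}(\omega_z\omega_{z'}-\mathbb E\,\omega_z\omega_{z'})\Big\|_p\le Cp\,\|a\|_{\rm HS}.$$
Use the first bound with Parseval's identity, $|\hat v|\le1$, $\kappa\ge ck^2$ and $|e^{it}-1|^2\le C|t|^{3/2}$. This yields
$$\|Y_x\|_p\le C\sqrt{pg},\qquad\|Y_x-Y_y\|_p\le C\sqrt{pg}\,(|x-y|/\ell)^{3/4}.\tag{5}$$
For neighbors it also yields $\|\delta_{xy}\|_p^2\le CpW^2\ln(1/\mu)$.

Now let $p\le1/g$, so that $pW^2\le\mu$. Write
$$F=-\mu Y-(q-\mathbb Eq)-\rho,\qquad q_x=\tfrac12\sum_{y\sim x}\delta_{xy}^2,\qquad|\rho_x|\le\sum_{y\sim x}|\delta_{xy}|^3e^{|\delta_{xy}|}.$$
Since $\delta_{xy}$ is sub-Gaussian, $\|e^{|\delta_{xy}|}\|_{2p}\le2e^{C\mu\ln(1/\mu)}\le C$. Hence
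$$\|\rho_x\|_p\le C[pW^2\ln(1/\mu)]^{3/2}\le C\sqrt{pg}\,\mu .$$

For a lattice direction $e$, the average of $\delta_{x,x+e}^2$ over $S$ is a quadratic form in $\omega$. Its matrix satisfies
$$\|a\|_{\rm HS}^2=C|S|^{-2}\sum_{x,x'\in S}\varphi(x-x')^2,$$
where $\varphi$ is the covariance of $\delta_{x,x+e}$ and $0\le\hat\varphi\le CW^2/(k^2+\mu)$. The part of $\varphi$ from $|k|<1/r$ is bounded pointwise by $CW^2\ln(2\ell/r)$. The remaining part has $\ell^2$ norm at most $CW^2r$. Therefore $\|a\|_{\rm HS}\le CW^2\ln(2\ell/r)$. Since $pW^2\le\sqrt{pg}\,\mu$, the three terms together give
$$\|\bar F_S\|_p\le C\sqrt{pg}\,\mu\,(\ell/r)^{1/8}.\tag{6}$$

Choose $p=c\epsilon^2/g$ with $c$ small. If $p<32$, the lemma holds by enlarging $C$. Otherwise, impose the following conditions:

- $|\bar Y_S|\le\epsilon/8$ when $S$ is the whole cell;
- $|\bar Y_{S'}-\bar Y_S|\le\frac\epsilon8(r/\ell)^{1/2}$ for each quarter $S'$ of each $S$;
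- the required bound on each $\bar F_S$.

By Eqs. (5), (6) and Markov's inequality, each condition fails with probability at most $e^{-p}(r/\ell)^{p/8}\le e^{-p}(r/\ell)^4$. There are $(\ell/r)^2$ squares of side $r$, so the total is at most $Ce^{-p}$. Telescoping the averages gives the required bounds on $Y$. ∎

**Lemma 2.** *Let $|\lambda|\le\mu$ and $E=\lambda-\Sigma(\mu)$. Let $\Lambda$ be a union of $\epsilon$-good cells, with $\epsilon\le1$. There is a Hermitian nearest-neighbor operator $U$ with*
$$\pm U\le C_1\epsilon\,(K+\mu)$$
*such that $u(H-E)u$ and $K-\lambda+U$ have the same row at every site lying in $\Lambda$ together with its neighbors. Here $C_1\ge1$ is absolute, and the hopping elements of $K+U$ have modulus at most $e^2$.*

*Proof.* Following Eq. (4), set
$$U=D^\dagger(w-1)1_\Lambda D+1_\Lambda[u^2F-\lambda(u^2-1)],$$
where the first term retains the bonds inside $\Lambda$. On $\Lambda$, both $|w-1|$ and $|u^2-1|$ are at most $7\epsilon$. So only $u^2F$ needs an estimate.

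Given $\phi$, put
$$f=u^2|\phi|^2,\qquad\mathcal E_S=\sum_{\text{bonds in }S}|D\phi|^2+\mu\|\phi\|_S^2,\qquad c_S=e^{2\bar Y_S}\,\overline{|\phi|^2}_S .$$
On a bond, $\big||\phi_x|^2-|\phi_y|^2\big|\le|(D\phi)_{xy}|(|\phi_x|+|\phi_y|)$. The $\ell^1$ Poincaré inequality on $S$ and the bounds on $Y$ then give
$$\sum_S|f-c_S|\le C(r/\ell)^{1/2}\|\phi\|_S^2+Cr\mu^{-1/2}\mathcal E_S\le C(r/\ell)^{1/2}\mu^{-1}\mathcal E_S .$$
On a cell $\mathcal C$, telescoping the averages of $F$ gives
$$\sum_{\mathcal C}Ff=\bar F_{\mathcal C}\sum_{\mathcal C}f+\sum_S\sum_{S'}(\bar F_{S'}-\bar F_S)\sum_{S'}(f-c_S),$$
where $S'$ runs over the quarters of $S$. Subtracting $c_S$ is allowed because the four differences sum to zero.

The first term is at most $C\epsilon\mathcal E_{\mathcal C}$ in modulus. The squares of side $r$ contribute at most $C\epsilon(r/\ell)^{1/4}\mathcal E_{\mathcal C}$. Summing over $r$ and over cells proves the bound. ∎

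### B. Finite boxes

The next lemma bounds a solution inside a box by its values in a surrounding shell.

**Lemma 3.** *Let $T$ be a bounded Hermitian nearest-neighbor operator on $\ell^2(\Omega)$, with hopping elements of modulus at most $10$. Suppose $T\ge-m^2$ and $\|T^{-1}\|\le1/\eta$, where $\eta\le m^2$. Let $a>h\ge\max(10,1/m)$ be integers with $\Lambda_{a+h}\subset\Omega$. If $(T\psi)_x=0$ for $|x|<a+h$, then*
$$\|\psi\|_{\Lambda_{a-h}}\le\frac{Cm}{\eta h}\,\|\psi\|_{\rm shell},\qquad{\rm shell}=\{a-h\le|x|\le a+h\}.$$

*Proof.* Put $M=T+2m^2\ge m^2$. Let $\chi$ fall linearly from $1$ to $0$ across $||x|-a|\le h/4$, with slope $s=2/h$. Then
$$0\le e^{it\chi}Me^{-it\chi}\le M+it[\chi,T]+20t^2s^2 .$$
Taking $t=\pm m/s$ gives $\|M^{-1/2}[T,\chi]M^{-1/2}\|\le21s/m$.

Let $\tilde\chi$ equal $1$ for $||x|-a|\le h/2$ and fall linearly to $0$ at $||x|-a|=3h/4$. Since $T\psi=0$ on its support,
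$$\langle\tilde\chi\psi,T\tilde\chi\psi\rangle=-\tfrac12\sum_{x,y}(\tilde\chi_x-\tilde\chi_y)^2\,\bar\psi_xT_{xy}\psi_y .$$
Hence $\|M^{1/2}\tilde\chi\psi\|\le Cm\|\psi\|_{\rm shell}$.

Finally, $\chi\psi=T^{-1}[T,\chi]\tilde\chi\psi$ and $\|T^{-1}M^{1/2}\|\le\sqrt3\,m/\eta$. Multiplying the three bounds proves the lemma. ∎

From now on we assume
$$\mu<\mu_0,\qquad0<g<g_0,\qquad\zeta W<1,\tag{7}$$
where $\mu_0$ and $g_0\le\mu_0$ are small absolute constants. Note that $L\ge1/g$ implies $L\ell\ge1/W>\zeta$.

The usual Wegner bound on resonances loses a power of $\mu$. We avoid this loss by varying all the site energies together.

**Lemma 4.** *Let $|\lambda|\le\mu$, $E=\lambda-\Sigma(\mu)$ and $0<\eta\le\mu/2$. Let $L\ge1/g$ be an integer and $\Omega=\Lambda_{3L\ell}$. Outside an event of probability $CL^7\eta/\mu+Ce^{-c\sqrt L}$,*
$$H_\Omega-E\ge-16\mu L,\qquad{\rm dist}(E,{\rm spec}\,H_\Omega)\ge\eta .$$

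*Proof.* Suppose first that $L>\mu^{-1/2}$. Then $H-E\ge-W/2-\mu\ge-2\mu L$. By (F2), the second inequality fails with probability at most $C|\Omega|\zeta^2\eta/W$. This is at most $CL^7\eta/\mu$, because $|\Omega|\le CL^2/\mu$ and $\zeta<1/W\le L^{3/2}$.

Now let $L\le\mu^{-1/2}$. We proceed in three steps.

*Counting eigenvalues.* Apply Lemmas 1 and 2 at the larger scale $\mu'=L\mu$, with $\epsilon=1/(2C_1)$. This is allowed because
$$|E+\Sigma(\mu')|\le\mu+CW^2\ln L\le\mu'.$$
At most $CL^3$ cells of this scale cover $\Omega$ and its neighbors. So, outside probability $CL^3e^{-cL}$, the corresponding $u$ satisfies $e^{-1}\le u\le e$ on $\Omega$ and
$$u(H_\Omega-E)u\ge\tfrac12K_\Omega-2\mu' .$$
This proves the first inequality.

By the min-max principle, the number of eigenvalues of $H_\Omega$ below $E+\mu'$ is at most the number of eigenvalues of $K_\Omega$ below $20\mu'$. The diamagnetic inequality bounds the latter by
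$$e^{20}\,{\rm tr}\,e^{-K_\Omega/\mu'}\le C\mu'|\Omega|<n_0,\qquad n_0=CL^3 .$$

*Spreading of eigenfunctions.* Let $\tau_z=(\frac14-\omega_z^2)/2$ and $r_1=\lceil\mu^{-1/8}\rceil$. The event $\tau_z\ge1/15$ has probability at least $2/3$. We require it at half or more of the sites of every square of side $r_1$ in $\Lambda_{4L\ell}$. By Hoeffding's inequality, this fails with probability at most
$$CL^2\mu^{-1}e^{-c\mu^{-1/4}}\le Ce^{-c'\sqrt L}.$$

Let $\psi$ be a normalized eigenfunction of $H_\Omega$ with energy within $\eta$ of $E$. Then $\|\nabla|\psi|\|^2\le\langle\psi,K\psi\rangle\le C\sqrt\mu$. Cover $\Omega$ by squares of side $r_1$ with bounded overlap. For each $a\in{\rm supp}\,v$, the Poincaré inequality on these squares gives
$$1\le C\sum_x\tau_{x-a}|\psi_x|^2+Cr_1^2\sqrt\mu .$$
The last term is below $\frac12$ if $\mu_0$ is small. Averaging over $a$ yields
$$\sum_{x,z}\tau_z\,v(x-z)|\psi_x|^2\ge c.\tag{8}$$

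*Integration by parts.* Choose a smooth nonincreasing $f$ that falls from $1$ to $0$ on $[E-2\eta,E+2\eta]$, with $f'\le-1/(4\eta)$ on $[E-\eta,E+\eta]$. Put $G=\min({\rm tr}f(H_\Omega),n_0)$. It is Lipschitz and nonincreasing in each $\omega_z$.

Stein's identity for the uniform law reads $\mathbb E[\omega_zG]=\mathbb E[\tau_z\partial_zG]$. Summing over $z\in\Lambda_{4L\ell}$ gives
$$\mathbb E\sum_z\tau_z|\partial_zG|=-\mathbb E\Big[G\sum_z\omega_z\Big]\le n_0|\Lambda_{4L\ell}|^{1/2}\le CL^4\mu^{-1/2}.$$
Suppose the two preceding events hold and an eigenvalue lies within $\eta$ of $E$. Then ${\rm tr}f(H_\Omega)<n_0$, and Eq. (8) gives $\sum_z\tau_z|\partial_zG|\ge cW/\eta$. By Markov's inequality, this happens with probability at most
$$CL^4g^{-1/2}\eta/\mu\le CL^5\eta/\mu .\qquad∎$$

### C. The infinite lattice

We now show that a clean gap becomes a mobility gap displaced by $-\Sigma$.

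**Proposition.** *There are absolute constants $A,\mu_0,g_0$ with the following property. Assume Eq. (7), let $B$ be arbitrary, and set $\gamma=A\sqrt{g\ln(1/g)}$. If*
$$\lambda<\mu,\qquad{\rm dist}(\lambda,{\rm spec}\,K)>\gamma\mu,$$
*then $E=\lambda-\Sigma(\mu)$ is localized, and $\sigma_{xy}(E)$ equals the clean Hall conductance at $\lambda$.*

*Proof.* We choose $A\ge1$ large and then $g_0$ small, so that in particular $\gamma<\frac12$. Until the last step, assume $|\lambda|<\mu$.

We use a polynomial form of multiscale analysis [17]. Let $L_0$ be the power of two in $[1/g,2/g)$, and put
$$L_k=16^kL_0,\qquad R_k=L_k\ell,\qquad p_k=20+k .$$
Call $x$ *$k$-regular* if every $\psi$ with $(H-E)\psi=0$ on $\Lambda_{3R_k}(x)$ satisfies
$$\|\psi\|_{\Lambda_{R_k}(x)}\le L_k^{-2p_k}\|\psi\|_{\Lambda_{3R_k}(x)}.$$
This event depends only on the $\omega_z$ in $\Lambda_{4R_k}(x)$. By magnetic translations, its probability is independent of $x$. We claim
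$$\mathbb P(x\text{ is not }k\text{-regular})\le L_k^{-p_k}.\tag{9}$$

*Step 1: the initial scale.* Take $\epsilon=\gamma/(6C_1)$. By Lemma 1, all cells meeting $\Lambda_{3R_0+1}$ are $\epsilon$-good outside probability $CL_0^2\,g^{cA^2}$. For large $A$, this is at most $L_0^{-20}$.

On the good event, put $T=K-\lambda+U$ and $J=K+\mu$. Then
$$\|J^{1/2}(K-\lambda)^{-1}J^{1/2}\|\le3/\gamma,\qquad\|J^{-1/2}UJ^{-1/2}\|\le\gamma/6 .$$
A Neumann series gives $\|T^{-1}\|\le6/(\gamma\mu)$. Also $T\ge-2\mu$.

The function $\psi/u$ solves $T(\psi/u)=0$ on $\Lambda_{3R_0}$. Apply Lemma 3 to $128$ consecutive shells between radii $R_0$ and $3R_0$, with $h=R_0/128$. Each application gains a factor $C/(\gamma L_0)\le CL_0^{-1/2}$. The total gain is $CL_0^{-64}\le L_0^{-40}$, which proves Eq. (9) for $k=0$.

*Step 2: induction.* Write $L,R,p$ for the values at step $k$, and $L'=16L$. Consider the grid points $x\in R\mathbb Z^2$ with $|x|\le45R$. By independence, the probability that two irregular ones are more than $8R$ apart is at most $91^4L^{-2p}$.

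Otherwise, for $j=18$ or $j=40$, all grid points with $||x|-jR|\le2R$ are regular. Let $\psi$ be a solution on $\Lambda_{48R}$. For a grid point with $|x|=jR$, apply regularity at $x$ and then at the $25$ grid points within $2R$ of it:
$$\|\psi\|_{\Lambda_R(x)}\le25L^{-4p}\|\psi\|_{\Lambda_{48R}}.$$
At most $320$ such boxes cover the shell $||y|-jR|\le R$.

Use Lemma 4 at scale $L'$ with $\eta=\mu L'^{-p-10}$. Then apply Lemma 3 to $T=H_{\Lambda_{48R}}-E$, with $m^2=16\mu L'$, $a=jR$ and $h=R$. The result is
$$\|\psi\|_{\Lambda_{16R}}\le CL'^{\,p+10}L^{-4p}\|\psi\|_{\Lambda_{48R}}\le L'^{-2(p+1)}\|\psi\|_{\Lambda_{48R}}.$$
The total failure probability is at most
$$91^4L^{-2p}+CL'^{-p-3}+Ce^{-c\sqrt{L'}}\le L'^{-p-1}.$$
Since $20\le p\le20+\ln L$, the last inequality in each of these two displays holds once $L_0$ exceeds an absolute constant. This proves Eq. (9).

*Step 3: localization.* The hypotheses are open conditions, so Eq. (9) holds at every energy in an open interval $I\ni E$. We finish by spectral averaging, in the spirit of Ref. [18]. Let $\mathcal B\subset I$ be the random set of energies at which $0$ is not $k$-regular. By Fubini's theorem, $\mathbb E|\mathcal B|\le|I|L_k^{-p_k}$.

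The spectral measures $\langle y|1_{dE}(H)|y'\rangle$, for $y,y'\in\Lambda_{3R_k+1}$, have a positive semidefinite matrix density with respect to their trace. At almost every energy, the range of this matrix consists of solutions on $\Lambda_{3R_k}$. Applying regularity to its eigenvectors and integrating gives
$$\langle0|1_{I\setminus\mathcal B}(H)|0\rangle\le|\Lambda_{3R_k}|\,L_k^{-4p_k}.$$
For $|x|>4R_k$, the set $\mathcal B$ is independent of $\omega_x$. So (F2) gives
$$\mathbb E\langle x|1_{\mathcal B}(H)|x\rangle\le C\zeta^2W^{-1}|I|\,L_k^{-p_k}.$$
Moreover,
$$Q_I(x)\le\langle0|1_{I\setminus\mathcal B}(H)|0\rangle^{1/2}+\langle x|1_{\mathcal B}(H)|x\rangle^{1/2}.$$
Choose the largest $k$ with $4R_k<|x|$. Since $p_k\to\infty$, $\mathbb E\,Q_I(x)^2$ decays faster than every power, locally uniformly in $W>0$.

*Step 4: the Hall conductance.* For Fermi energies near $E$, $P$ is a fixed smooth function of $H$ plus a bounded function supported in $I$. The first part has a rapidly decaying kernel, and the second is controlled by $Q_I$. Thus $\xi$ is locally finite.

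Decrease $W$ at fixed $\mu,\lambda,\zeta$, following $E=\lambda-\Sigma$. The hypotheses persist because $\gamma$ decreases. For small $W$ the energy lies in a true spectral gap, which stays open down to $W=0$. The continuity principle gives the value of $\sigma_{xy}$.

*Step 5: the case $\lambda\le-\mu$.* If $E<-W/2$, it lies below the spectrum. Otherwise $W\ge2\mu$, and by continuity some $t\in(\mu,W)$ satisfies $E=-t/2-\Sigma(t)$. Since $t<\mu_0$, the case already proved applies with $(\mu,\lambda)$ replaced by $(t,-t/2)$. ∎

## III. Results

### A. Fixed $B$ and increasing $W$

Write $\mathcal L=\ln(1/B\zeta^2)$.

**Theorem 1.** *For each $N\ge1$ there are $c_N,C_N>0$ such that the following holds whenever $B\zeta^2\le c_N$ and $0<W^2\le c_NB$. Define*
$$\Delta=\frac{W^2\mathcal L}{48\pi},\qquad\Gamma=C_N\Big[W\sqrt{B\ln(B/W^2)}+B^2\Big].$$
*The windows $I_n=\{E:|E-\varepsilon_n+\Delta|\le\Gamma\}$, $0\le n<N$, are disjoint, and:*

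1. *Every $E\le4\pi NB-\Delta$ outside the windows is localized, and $\sigma_{xy}(E)$ is the number of windows below $E$.*
2. *Each window contains an extended energy, on every neighborhood of which $\xi=\infty$.*

*Proof.* Take $\mu=4\pi(N+1)B$. For small $c_N$, Eq. (7) holds and $\mu\zeta^2\le1$. Equation (3) gives $\Sigma(\mu)=\Delta+O_N(W^2)$.

Choose $C_N$ so that $\Gamma$ exceeds the sum of $\gamma\mu$, this error, and the $O_N(B^2)$ error in (F3). Then reduce $c_N$ so that $\Gamma<B$. Part 1 now follows from the Proposition and (F3).

By part 1, the Hall conductances just below and just above $I_n$ differ. By the continuity principle, $\xi$ cannot be locally finite throughout $I_n$. Step 4 above shows that $\xi$ is finite near any localized energy, so part 2 follows. ∎

The theorem confines *all* extended states in this energy range. Comparing $\Gamma$ with $\Delta$ gives the anti-levitation law.

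**Corollary 1.** *Let $\mathcal L\to\infty$ with*
$$\frac{\ln\mathcal L}{\mathcal L^2}\ll\frac{W^2}B\le c_N .\tag{10}$$
*Then every extended energy in $I_n$ obeys Eq. (1).*

*Proof.* Put $s=W^2/B$. Eventually $s\ge\mathcal L^{-2}$, and so
$$\frac\Gamma\Delta\le48\pi C_N\left[\sqrt{\frac{2\ln\mathcal L}{s\mathcal L^2}}+B\mathcal L\right]\to0 .\qquad∎$$

For white noise, the coefficient introduced in Ref. [1] is therefore
$$a(B)\simeq\frac{\ln(1/B)}{48\pi}$$
throughout the range (10). This rules out $a(B)\sim1/B$ there.

The level-repulsion picture explains the difference. The mean squared coupling of a lowest-level state to the whole $m$th level is $W^2B/12$, and the energy denominator is $4\pi Bm$. The factors of $B$ cancel, leaving $(W^2/48\pi)\sum_m1/m$, cut off at $m\sim1/B\zeta^2$. This sum is an interpretation and plays no part in the proof. It also indicates why a model with only two levels [6] misses the effect.

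Correlations change only the cutoff. For any fixed $\zeta$, anti-levitation sets in at sufficiently weak field. This is consistent with the upward motion seen when $\zeta$ is comparable to the magnetic length [4,5], since $\mathcal L$ is then of order one.

At fixed $W^2/B$, the ratio $\Delta/\hbar\omega_c$ diverges as $B\to0$. Any given number of extended levels then sinks below the clean band edge. At the edge itself, this gives asymptotically exact phase boundaries in the $W$–$1/B$ plane.

**Corollary 2.** *Fix $N$ and the Fermi energy $E=0$, and let $\mathcal L\to\infty$. As $W^2$ increases from $0$ to $192\pi^2NB/\mathcal L$, the system passes through localized phases with $\sigma_{xy}=0,1,\dots,N$. All transitions in this range occur at*
$$W^2=\big(1+o(1)\big)\frac{96\pi^2(2n+1)B}{\mathcal L},\qquad0\le n<N .$$

*Proof.* In this range $W^2/B\to0$, so Theorem 1 applies with $\Gamma=o(B)$. The shift $\Delta$ runs from $0$ to $4\pi NB$. The energy $0$ belongs to $I_n$ only when $\Delta=\varepsilon_n+o(B)$. ∎

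Disorder thus creates a Hall staircase at an energy where the clean system has no states. The mechanism resembles the self-energy shift behind the topological Anderson insulator [19].

### B. Fixed $W$ and decreasing $B$

At fixed small $W$, Theorem 1 follows the windows downward until $B$ is of order $W^2$. The logarithmic descent cannot continue beyond that scale.

**Theorem 2.** *Let $E_{\min}$ be the infimum of the extended energies over all fields $B$. If $W\zeta$ is smaller than an absolute constant, then*
$$E_{\min}=-\frac{W^2}{24\pi}\ln\frac1{W\zeta}+O(W^2).$$
*This value is reached, within the stated error, at $B=W^2/c_1$.*

*Proof.* Apply the Proposition with $\mu=2W^2/g_0$. Since $K\ge0$, every $\lambda\le-\mu$ is admissible at every field. Hence $E_{\min}\ge-\mu-\Sigma(\mu)$, and Eq. (3) gives the lower bound.

For the upper bound, use Theorem 1 with $N=1$ and $B=W^2/c_1$. There is an extended energy below $\varepsilon_0-\Delta+\Gamma$. Here $\varepsilon_0+\Gamma=O(W^2)$ and $\Delta=(W^2/24\pi)\ln(1/W\zeta)+O(W^2)$. ∎

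In the convention of Ref. [1], the deepest extended state for white noise lies at $-4-(W^2/24\pi)\ln(1/W)+O(W^2)$. Theorem 1 also shows that a critical field below which no extended states exist must satisfy $B_c(W)\le W^2/c_1$ for small $W$.

## IV. Conclusions

We have proved anti-levitation for the infinite square lattice, for white noise and for disorder of finite range. In the range (10), the extended states descend by $(W^2/48\pi)\ln(1/B\zeta^2)$ to leading order. They can pass below the clean band edge, and their greatest depth over all fields is $(W^2/24\pi)\ln(1/W\zeta)+O(W^2)$.

Several questions remain open. We have not shown that each window contains only one extended energy. The windows are too wide to fix the sign of the shift for disorder well below the range (10), or to detect the relative levitation reported in Ref. [5]. For $B\ll W^2$ we have only the bound of Theorem 2, so the existence of $B_c(W)>0$ is not proved. Finally, the constants have not been evaluated, and we make no claim at the particular fields simulated in Ref. [1].
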